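\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rs}{\mathsf{rs}}
\newcommand{\cs}{\mathsf{cs}}
\newcommand{\ip}{\mathsf{ip}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\wel}{\mathsf{wel}}
\newcommand{\rinj}{\mathsf{rinj}}
\newcommand{\rwel}{\mathsf{rwel}}
\newcommand{\ins}{\mathsf{ins}}
\newcommand{\dup}{\mathsf{dup}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\QS}{\mathfrak{S}}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

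\begin{document}

\title[Gr\"obner bases for quantum symmetric groups via forbidden words]
{Gr\"obner bases for quantum symmetric groups\\ via forbidden words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmitz and Wack found a finite Gr\"obner basis for the ideal defining Wang's
quantum symmetric group, and verified it with the help of a computer. We give a
short proof of their theorem by hand. It treats row and column indices
separately and resolves none of the overlaps of the basis. Apart from linear
algebra, it uses only the diamond lemma, applied to five types of overlaps in an
algebra on $n$ letters.
\end{abstract}

\maketitle

\section{Introduction}

Gr\"obner bases, which go back to Buchberger \cite{Buchberger}, turn a
presentation of an algebra into a procedure for computing normal forms. The
theory carries over to free associative algebras \cite{Bergman,Mora}, but there
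a finitely generated ideal need not have a finite Gr\"obner basis. Finding one
solves the word problem for the factor algebra.

Quantum groups supply natural families of such ideals. For Wang's quantum
symmetric group \cite{Wang} of size $n=4,5,6$, Faro\ss{} and Weber \cite{FW}
computed Gr\"obner bases by machine, and Mang \cite{Mang} determined one for the
free unitary quantum groups. Schmitz and Wack \cite{SW} then gave a Gr\"obner
basis $G_n$ for the quantum symmetric group of every size $n\geq4$. Their proof,
the only one we know of, applies Buchberger's criterion. It treats fourteen
families of overlaps between quadratic relations, followed by the overlaps that
involve cubic relations. The longest reductions are certified in \texttt{OSCAR},
using a calculus of predicates developed to make the verification uniform in $n$.

We prove the same theorem without these computations. A monomial in the symbols
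$u_{ij}$ is a pair of words, formed by its row indices and by its column
indices. We observe that it is irreducible modulo $G_n$ exactly when each of the
two words avoids the factors
\begin{equation}\label{eq:forbidden}
 1,\qquad 22,\ 33,\ \dots,\ nn,\qquad 23,\qquad 243.
\end{equation}
The single words avoiding \eqref{eq:forbidden} form a basis of a much simpler
algebra, generated by $n$ elements of square zero whose sum is zero. From two
coordinate functionals of this algebra we build, one degree at a time, a
functional on the quantum symmetric group. These functionals show that the
irreducible monomials are linearly independent, which is the Gr\"obner property.

The set $G_n$ is due to \cite{SW}, and our tools also have precedents. Writing
the relations through the unit and multiplication of $\C^n$, and the identities
in Lemma~\ref{lem:exchange}, are familiar from Banica's work on the
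representations of the quantum symmetric group \cite{Banica}. Describing
functionals by matrices that commute with intertwiners is an idea from
Tannaka--Krein duality \cite{Woronowicz}, in particular from Malacarne's proof
of it \cite{Malacarne}. The auxiliary algebra is the spherical subalgebra of the
preprojective algebra of a star, whose Hilbert series is known \cite{MOV,EE}.
For its inhomogeneous relatives, generated by idempotents with scalar sum,
compare \cite{RSS}. We therefore claim no novelty for
Proposition~\ref{prop:oneindex}. None of these results is assumed below: the
only theorem we use without proof is the diamond lemma.

The theorem is stated in Section~\ref{sec:main}. Section~\ref{sec:matrix} puts
the defining relations in matrix form, and Section~\ref{sec:primer} recalls two
facts on Gr\"obner bases. The proof is in Section~\ref{sec:proof}, and
Section~\ref{sec:outlook} records two by-products.

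\subsection{The main result}\label{sec:main}

Fix $n\geq4$ and let $R:=\C\langle u_{ij}\mid 1\leq i,j\leq n\rangle$. We order
monomials first by degree and then lexicographically from the left, with the
row-wise order
\[
 u_{11}>u_{12}>\dots>u_{1n}>u_{21}>\dots>u_{nn}
\]
on the symbols. In the notation of \cite{SW}, let $I_n\subseteq R$ be the
two-sided ideal generated by
\begin{gather*}
 \rs_i:=\sum_{\alpha=1}^n u_{i\alpha}-1,\qquad
 \cs_i:=\sum_{\alpha=1}^n u_{\alpha i}-1,\\
 \ip_{ij}:=u_{ij}^2-u_{ij},\qquad
 \inj_{jik}:=u_{ji}u_{ki},\qquad
 \wel_{ijk}:=u_{ij}u_{ik},
\end{gather*}
where $1\leq i,j,k\leq n$ and $j\neq k$. The algebraic \emph{quantum symmetric
group} is $\QS_n:=R/I_n$.

\begin{definition}
For distinct $j,k\in\{2,\dots,n\}$ the \emph{reduced orthogonal relations} are
\begin{align*}
 \rinj_{jk}&:=\sum_{\alpha=3}^n u_{j2}u_{k\alpha}
   -\sum_{\alpha=3}^n u_{j\alpha}u_{k1}+u_{k1}-u_{j2},\\
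 \rwel_{jk}&:=\sum_{\alpha=3}^n u_{2j}u_{\alpha k}
   -\sum_{\alpha=3}^n u_{\alpha j}u_{1k}+u_{1k}-u_{2j}.
\end{align*}
Let $W$ be the set of triples $(k,j,i)\in\{2,\dots,n\}^3$ with $k\neq j\neq i$
and $(k,j)\neq(2,3)\neq(j,i)$.
\end{definition}

As in \cite{SW}, a set of polynomials is \emph{reduced} if the leading monomial
of one element never divides that of another.

\begin{theorem}[Schmitz--Wack {\cite[Theorem 1.2]{SW}}]\label{thm:main}
For every $n\geq4$, the set
\begin{align*}
 G_n:=\{\cs_1\}
 &\cup\{\cs_i,\rs_i,\ip_{ij},\inj_{jik},\wel_{ijk},\rinj_{jk}
       \mid i,j,k\neq1,\ j\neq k\}\\
 &\cup\{\rwel_{jk}\mid j,k\neq1,\ j\neq k,\ (j,k)\neq(2,3)\}\\
 &\cup\{\rinj_{kj}u_{i3}-u_{k2}\inj_{j3i}\mid (k,j,i)\in W\}\\
 &\cup\{\rwel_{kj}u_{3i}-u_{2k}\wel_{3ji}\mid (k,j,i)\in W\setminus\{(2,4,3)\}\}
\end{align*}
is a monic and reduced Gr\"obner basis of $I_n$. It has $4n^3-15n^2+16n-2$
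elements.
\end{theorem}

Reduction modulo $G_n$ then tests membership in $I_n$.

\begin{corollary}[\cite{SW}]
The algebra $\QS_n$ has a decidable word problem.
\end{corollary}

\begin{remark}
We have corrected three slips in the statement as printed in the arXiv version
of \cite{SW}. The factors of $\wel_{ijk}$ are in the order used in the proofs
there. The relation $\rwel_{23}$, which has the same leading monomial as
$\rinj_{23}$, is left out, as it is in \cite[Proposition 4.3]{SW} and in the
count. The cubic elements are multiplied by $-1$ to make them monic. Restoring
$\rwel_{23}$ or the signs does not affect the Gr\"obner property.
\end{remark}

\section{Quantum symmetric groups in matrix form}\label{sec:matrix}

Let $P:=\C\langle x_1,\dots,x_n\rangle$ and
\[
 \ell:=x_1+\dots+x_n,\qquad J:=\langle \ell,x_1^2,\dots,x_n^2\rangle\subseteq P.
\]
We write $P_d$ and $J_d$ for the homogeneous components of degree $d$. For words
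$v,w$ of length $d$ in the letters $1,\dots,n$, put
\[
 x_v:=x_{v_1}\cdots x_{v_d},\qquad u_{v,w}:=u_{v_1w_1}\cdots u_{v_dw_d}.
\]
We declare the $x_v$ to be an orthonormal basis of $P_d=(\C^n)^{\otimes d}$ and
identify linear maps with their matrices in these bases.

\begin{definition}
The set $E_d$ of \emph{elementary maps} $P_{d-1}\to P_d$ consists of the
\emph{insertions} and \emph{duplications}
\begin{align*}
 \ins_p&\colon x_vx_w\mapsto x_v\,\ell\,x_w &&(1\leq p\leq d),\\
 \dup_p&\colon x_vx_ix_w\mapsto x_vx_i^2x_w &&(1\leq p\leq d-1),
\end{align*}
where $v$ has length $p-1$. We set $E_0:=\emptyset$.
\end{definition}

These matrices are real, so their adjoints are their transposes. The map
$\ins_p^*$ deletes the $p$-th letter of a monomial. The map $\dup_p^*$ merges the
letters in positions $p$ and $p+1$ if they are equal, and sends the monomial to
zero otherwise. By the definition of $J$,
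\begin{equation}\label{eq:J}
 J_d=\sum_{a\in E_d}\im a,\qquad J_d^\perp=\bigcap_{a\in E_d}\ker a^*.
\end{equation}

\begin{definition}
A finite or infinite sequence $T_0,T_1,\dots$ with $T_d\in\End(P_d)$ is
\emph{compatible} if each of its terms $T_d$ with $d\geq1$ satisfies
\begin{equation}\label{eq:compatible}
 T_d\,a=a\,T_{d-1}\quad\text{and}\quad a^*T_d=T_{d-1}\,a^*
 \qquad\text{for all }a\in E_d.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:functional}
Let $(T_d)_{d\geq0}$ be compatible. The linear functional $\varphi\colon R\to\C$
given by $\varphi(u_{v,w}):=(T_d)_{v,w}$, for $v,w$ of length $d$, vanishes on
$I_n$.
\end{lemma}

\begin{proof}
Let $U_d$ be the matrix $(u_{v,w})$ indexed by words of length $d$. Applying
$\varphi$ to its entries gives $T_d$. By \eqref{eq:compatible}, $\varphi$ thus
vanishes on the entries of
\begin{equation}\label{eq:entries}
 U_d\,a-a\,U_{d-1}\quad\text{and}\quad a^*U_d-U_{d-1}\,a^*\qquad(a\in E_d).
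\end{equation}
For $\ins_1\colon P_0\to P_1$ these entries are the $\rs_i$ and the $\cs_i$. For
$\dup_1\colon P_1\to P_2$ they are
\[
 u_{ji}u_{ki}-\delta_{jk}u_{ji}\quad\text{and}\quad
 u_{ij}u_{ik}-\delta_{jk}u_{ij}\qquad(1\leq i,j,k\leq n),
\]
which are the remaining generators of $I_n$. The general elementary map is
$\id_{P_r}\otimes a_0\otimes\id_{P_s}$, where $a_0$ is one of these two. The
entries of \eqref{eq:entries} are then all products $\mu g\nu$, where $g$ is an
entry obtained for $a_0$ and $\mu,\nu$ are monomials of degrees $r,s$. Such
products span $I_n$.
\end{proof}

\section{Primer on normal monomials}\label{sec:primer}

In this section the free algebra is either $R$ or $P$. On $P$ we use the degree
lexicographic order with $x_1>\dots>x_n$. We write $\lm(f)$ for the leading
monomial of $f\neq0$. One monomial \emph{divides} another if it occurs in it as a
factor, that is, as a block of consecutive letters. Given a set $G$ of monic
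polynomials, a monomial is \emph{normal} if no $\lm(g)$ with $g\in G$ divides it.
A subset $G$ of an ideal $I$ is a \emph{Gr\"obner basis} of $I$ if no nonzero
element of $I$ has a normal leading monomial.

\begin{lemma}\label{lem:criterion}
If $G\subseteq I$ is monic and the normal monomials are linearly independent
modulo $I$, then $G$ is a Gr\"obner basis of $I$.
\end{lemma}

\begin{proof}
A monomial that is not normal is congruent modulo $I$ to a combination of smaller
monomials, and so, by induction, to a combination of smaller normal monomials.
If some nonzero $f\in I$ had a normal leading monomial, rewriting its other terms
in this way would give a nontrivial dependence among normal monomials.
\end{proof}

Let $H$ be monic and reduced. An \emph{overlap} of $f,g\in H$ is a monomial
$m=\lm(f)\nu=\mu\lm(g)$, where $\mu,\nu$ are monomials and
$0<\deg\mu<\deg f$. Its \emph{overlap relation} $f\nu-\mu g$ involves only
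monomials smaller than $m$. Let $H_{<m}$ be the span of all $\mu'h\nu'$ with
$h\in H$ and monomials $\mu',\nu'$ such that $\mu'\lm(h)\nu'<m$.

\begin{theorem}[Diamond lemma, {\cite[Theorem 1.2]{Bergman}}]\label{thm:diamond}
If the overlap relation of every overlap $m$ lies in $H_{<m}$, then the normal
monomials form a basis of the factor algebra modulo $\langle H\rangle$.
\end{theorem}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}
\label{sec:proof}

We identify the normal monomials for $G_n$ in Section~\ref{sec:leading}, settle
the corresponding question for single words in Section~\ref{sec:oneindex}, and
pass from words to pairs of words in Section~\ref{sec:independence}.

\begin{definition}
The words in \eqref{eq:forbidden} are \emph{forbidden}. A word is
\emph{admissible} if it has no forbidden factor. A monomial $u_{v,w}$ is
\emph{critical} if $v$ or $w$ is forbidden and neither has a forbidden proper
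factor.
\end{definition}

\begin{example}
For $n=4$ the admissible words of length $2$ are $24$, $32$, $34$, $42$, $43$.
The monomial $u_{22}u_{43}$ has row word $24$ and column word $23$, so it is
critical.
\end{example}

\subsection{The leading monomials of \texorpdfstring{$G_n$}{Gn}}
\label{sec:leading}

\begin{proposition}\label{prop:leading}
The set $G_n$ is contained in $I_n$, is monic and reduced, and has
$4n^3-15n^2+16n-2$ elements. A monomial $u_{v,w}$ is normal for $G_n$ if and only
if $v$ and $w$ are admissible.
\end{proposition}

\begin{proof}
As in \cite[Lemma 4.1]{SW}, expanding the right-hand sides shows that
\begin{align*}
 \rinj_{jk}&=\inj_{j1k}-\rs_ju_{k1}+u_{j2}\rs_k-\inj_{j2k},\\
 \rwel_{jk}&=\wel_{1jk}-\cs_ju_{1k}+u_{2j}\cs_k-\wel_{2jk}.
\end{align*}
Hence $G_n\subseteq I_n$. Since $n\geq4$, the two largest terms of $\rinj_{kj}$
are $u_{k2}u_{j3}+u_{k2}u_{j4}$, and those of $\rwel_{kj}$ are
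$u_{2k}u_{3j}+u_{2k}u_{4j}$. The cubic elements of $G_n$ arise from these two
relations by dropping the largest term and multiplying on the right by $u_{i3}$
and $u_{3i}$, respectively. So $G_n$ is monic, with the following leading
monomials $u_{v,w}$.
\[
\begin{array}{lcc@{\qquad\qquad}lcc}
 \toprule
 \text{element}&v&w&\text{element}&v&w\\
 \midrule
 \rs_i&i&1&\cs_i&1&i\\
 \ip_{ij}&ii&jj\\
 \inj_{jik}&jk&ii&\wel_{ijk}&ii&jk\\
 \rinj_{jk}&jk&23&\rwel_{jk}&23&jk\\
 \rinj_{kj}u_{i3}-u_{k2}\inj_{j3i}&kji&243&
 \rwel_{kj}u_{3i}-u_{2k}\wel_{3ji}&243&kji\\
 \bottomrule
\end{array}
\]
The words of length $1$, $2$, $3$ without a forbidden proper factor are the $n$
letters, the $(n-1)^2$ words $jk$ with $j,k\neq1$, and the words $kji$ with
$(k,j,i)\in W$. Therefore the table lists exactly the critical monomials. Each
occurs once, because $\rs_1$, $\rwel_{23}$ and the second cubic element for
$(2,4,3)$ are omitted from $G_n$.

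A proper divisor of a critical monomial is not critical, so $G_n$ is reduced. If
$v$ and $w$ are admissible, then $u_{v,w}$ has no critical divisor. Otherwise, the
positions of a shortest forbidden factor occurring in $v$ or $w$ cut out a
critical divisor. This identifies the normal monomials.

Finally, $M$ words of which $F$ are forbidden give $2MF-F^2$ ordered pairs with a
forbidden member. We have $\#W=(n-1)(n-2)^2-2(n-2)=n(n-2)(n-3)$, and $F=1,n,1$ in
lengths $1,2,3$. Thus
\begin{align*}
 \#G_n&=(2n-1)+\bigl(2n(n-1)^2-n^2\bigr)+\bigl(2n(n-2)(n-3)-1\bigr)\\
      &=4n^3-15n^2+16n-2.\qedhere
\end{align*}
\end{proof}

\subsection{A basis of \texorpdfstring{$P/J$}{P/J}}\label{sec:oneindex}

\begin{proposition}\label{prop:oneindex}
The monomials $x_v$ with $v$ admissible form a basis of $P/J$.
\end{proposition}

\begin{proof}
Put $t:=x_3+\dots+x_n$, $s:=x_2+t$, and
\[
 q:=s^2-\sum_{i=2}^n x_i^2=x_2x_3+x_2x_4+\cdots,\qquad
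 c:=(q-x_2x_3)x_3=x_2x_4x_3+\cdots,
\]
where the dots stand for smaller terms. Since $x_1=\ell-s$, the set
$H:=\{\ell,x_2^2,\dots,x_n^2,q,c\}$ generates $J$. It is monic and reduced, and
its leading monomials are the $x_v$ with $v$ forbidden. It remains to check the
hypothesis of Theorem~\ref{thm:diamond}.

Write $\equiv$ for congruence modulo $\langle x_2^2,\dots,x_n^2\rangle$. It is
enough to show that the overlap relation at $m$ is congruent to an element of
$H_{<m}$. Indeed, the difference is then a combination of monomials that are
smaller than $m$ and divisible by some $x_i^2\in H$, so it also lies in $H_{<m}$.

From $q\equiv s^2$ we get $sq\equiv qs$, that is, $x_2q\equiv qs-tq$. Here is the
complete list of overlaps.
\[
\begin{array}{l@{\qquad}l}
 \toprule
 m&\text{overlap relation, up to sign and }\equiv\\
 \midrule
 x_ix_ix_i\ \ (i\geq2)&0\\
 x_2x_3x_3&qx_3\equiv c\\
 x_2x_4x_3x_3&cx_3\equiv0\\
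 x_2x_2x_3&x_2q\equiv qs-tq\\
 x_2x_2x_4x_3&x_2c\equiv x_2qx_3\equiv(qs-tq)x_3\\
 \bottomrule
\end{array}
\]
In each row the last expression lies in $H_{<m}$. In the second row this holds
because $x_2x_4x_3<x_2x_3x_3$. For the last two rows, expand $s$ and $t$. The
leading monomial of $qx_i$ begins with $x_2x_3$, that of $x_jq$ begins with
$x_j$ where $j\geq3$, and $m$ begins with $x_2x_2$.
\end{proof}

\subsection{Linear independence in \texorpdfstring{$\QS_n$}{Sn}}
\label{sec:independence}

The main point is that a finite compatible sequence can always be continued.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $d\geq0$ and $a,b\in E_{d+1}$. Then $a^*b\in\End(P_d)$ is a scalar multiple
of the identity, or it equals $b'(a')^*$ for some $a',b'\in E_d$.
\end{lemma}

\begin{proof}
By taking adjoints we may interchange $a$ and $b$. Say that $\ins_p$ occupies the
position $p$ of $P_{d+1}$, and that $\dup_p$ occupies the positions $p$ and
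$p+1$. If $a$ and $b$ occupy disjoint positions, then $b$ and $a^*$ act on
different tensor factors. Performing the two operations in the opposite order,
with the positions renumbered, gives $a^*b=b'(a')^*$. The remaining cases are
\begin{gather*}
 \ins_p^*\ins_p=n\cdot\id,\qquad
 \ins_p^*\dup_p=\ins_{p+1}^*\dup_p=\dup_p^*\dup_p=\id,\\
 \dup_p^*\dup_{p+1}=\dup_p\dup_p^*.
\end{gather*}
The first line is immediate from the definitions. In the second, both sides act
on positions $p$ and $p+1$ by $x_ix_j\mapsto\delta_{ij}x_ix_j$.
\end{proof}

\begin{lemma}[Extension]\label{lem:extension}
Every compatible sequence $T_0,\dots,T_d$ extends to an infinite compatible
sequence.
\end{lemma}

\begin{proof}
It suffices to construct $T_{d+1}$. For $a',b'\in E_d$, compatibility gives
\[
 T_d\,b'(a')^*=b'\,T_{d-1}(a')^*=b'(a')^*\,T_d.
\]
By Lemma~\ref{lem:exchange}, $T_d$ therefore commutes with $a^*b$ for all
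$a,b\in E_{d+1}$.

By \eqref{eq:J}, every $z\in J_{d+1}$ can be written as
$z=\sum_{b\in E_{d+1}}b\,y_b$ with $y_b\in P_d$. Put
$z':=\sum_b b\,T_dy_b\in J_{d+1}$. For every $a\in E_{d+1}$,
\begin{equation}\label{eq:key}
 a^*z'=\sum_b a^*b\,T_dy_b=\sum_b T_d\,a^*b\,y_b=T_d\,a^*z.
\end{equation}
If $z=0$, then \eqref{eq:key} and \eqref{eq:J} give
$z'\in J_{d+1}\cap J_{d+1}^\perp=0$. Hence $T_{d+1}z:=z'$ is a well-defined linear
map on $J_{d+1}$. We extend it by zero on $J_{d+1}^\perp$. Then
$T_{d+1}a=aT_d$ by construction. The identity $a^*T_{d+1}=T_da^*$ holds on
$J_{d+1}$ by \eqref{eq:key}, and on $J_{d+1}^\perp$ both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:leading} and Lemma~\ref{lem:criterion}, it remains to
show that $f\notin I_n$ whenever $f$ is a nonzero combination of monomials
$u_{v',w'}$ with $v',w'$ admissible. Let $u_{v,w}=\lm(f)$, and let $d$ be its
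degree.

By Proposition~\ref{prop:oneindex}, the admissible words of length $d$ give a
basis of $P_d/J_d$. Let $\lambda_v,\lambda_w\colon P_d\to P_d/J_d\to\C$ be the
coordinate functionals of $x_v$ and $x_w$, written as row vectors, and set
\[
 T_e:=0\quad(0\leq e<d),\qquad T_d:=\lambda_v^{\top}\lambda_w.
\]
For $a\in E_d$ we have $\lambda_va=\lambda_wa=0$, because $\im a\subseteq J_d$.
Hence $T_da=0$ and $a^*T_d=(\lambda_va)^\top\lambda_w=0$, so the sequence is
compatible. Lemmas~\ref{lem:extension} and~\ref{lem:functional} now provide a
functional $\varphi$ that vanishes on $I_n$ and on all monomials of degree less
than $d$, and that satisfies
\[
 \varphi(u_{v',w'})=\lambda_v(x_{v'})\,\lambda_w(x_{w'})
 =\delta_{vv'}\,\delta_{ww'}
\]
for admissible $v',w'$ of length $d$. So $\varphi(f)$ is the leading coefficient
of $f$. It is nonzero, and therefore $f\notin I_n$.
\end{proof}

\section{Consequences and outlook}\label{sec:outlook}

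We have shown that the $u_{v,w}$ with $v,w$ admissible form a basis of $\QS_n$.
This basis has $N_d^2$ elements of degree $d$, where $N_d$ counts the admissible
words of length $d$, and
\[
 N_0=1,\qquad N_1=n-1,\qquad N_d=(n-2)N_{d-1}-N_{d-2}\quad(d\geq2).
\]
To see the recursion, append to an admissible word of length $d-1$ one of the
$n-2$ letters different from $1$ and from its last letter. The result fails to
be admissible exactly when $3$ is appended to a word ending in $2$ or $24$.
Deleting the last letter maps the admissible words of length $d-1$ with these
endings bijectively onto all admissible words of length $d-2$. For $n=4$ we get
$N_d^2=(2d+1)^2$, and for $n=5,6$ the growth rates of $N_d^2$ are $6.854\ldots$
and $13.928\ldots$, as found by machine in \cite{FW}. The $N_d$ are also the
dimensions of the irreducible representations determined in \cite{Banica}, in
agreement with the Peter--Weyl decomposition.

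Although we used an inner product, Theorem~\ref{thm:main} holds over every field.
The proof of Proposition~\ref{prop:leading} shows that the monic set $G_n$ lies
in the ideal generated by the defining relations over $\Z$. The normal monomials
thus span the factor ring over $\Z$. They are independent over $\C$, so they form
a $\Z$-basis. They remain a basis after tensoring with any field, and
Lemma~\ref{lem:criterion} applies.

The extension argument depends on the elementary maps only through
Lemma~\ref{lem:exchange}. It would be interesting to know which other quantum
groups have presentations with such an exchange property, in particular among
the quantum automorphism groups of graphs and matroids that motivated \cite{SW}.

\end{document}
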